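# Sharp ordinal bounds in Ramsey combinatorics via Schreier families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantitative form of the Ramsey partition theorem for the thin Schreier families $\mathcal A_\xi$, with the optimal ordinal bound for each fixed number $k\ge2$ of colours. The rank of a hereditary family is bounded explicitly in terms of the ranks of its homogeneous parts. For limit $\xi$ the bound is attained for all prescribed ranks $\ge\xi$. For every countable $\xi\ge 2$ it is attained when the prescribed rank is a power of $\omega$ greater than $\xi$. We deduce the threshold ordinal in the finite form of the partition theorem.

*2020 Mathematics Subject Classification:* Primary 05D10; Secondary 05C55, 03F15.
*Keywords and phrases:* Ramsey combinatorics, Schreier families, Ramsey ordinals, Veblen functions.

## Introduction

The main results of this paper (Theorems A, B and C) determine how large a family of finite sets must be for the Ramsey theorem of order $\xi$ to hold inside it.

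Farmaki ([F], 2004) studied a system $(\mathcal A_\xi)_{\xi<\omega_1}$ of thin Schreier families, with $\mathcal A_n=[\mathbb N]^n$ for finite $n$. Her Ramsey theorem ([F], Theorem 1.5; compare [N-W], [P-R]) says that a $2$-colouring of $\mathcal A_\xi$ is constant on $\mathcal A_\xi\cap[L]^{<\omega}$ for some infinite $L$ inside any given infinite set $M$. We replace $M$ by an arbitrary hereditary family $\mathcal F$, measured by its rank $r(\mathcal F)$ as a tree.

Given a colouring of $\mathcal A_\xi$ with colours $1,\dots,k$, call a set $t$ *$i$-homogeneous* if all members of $\mathcal A_\xi$ contained in $t$ have colour $i$. Let $\mathcal F_i$ consist of the $i$-homogeneous members of $\mathcal F$. Put
$$R_\xi(\alpha_1,\dots,\alpha_k)=\sup\{r(\mathcal F): r(\mathcal F_i)\le\alpha_i\text{ for all }i\},$$
the supremum being over all hereditary families and all colourings. Thus $r(\mathcal F)>R_\xi(\alpha_1,\dots,\alpha_k)$ forces $r(\mathcal F_i)>\alpha_i$ for some $i$.

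Let $\varphi_\delta$ be the Veblen functions: $\varphi_0(a)=\omega^a$, and $\varphi_\delta$ enumerates the common fixed points of the earlier ones, so that $\varphi_1(a)=\varepsilon_a$. We need their analogues in base $2$:
$$\psi_0(a)=2^a,\qquad \psi_1(0)=\omega,\quad\psi_1(1+a)=\varepsilon_a,\qquad\psi_\delta=\varphi_\delta\quad(\delta\ge2).$$
For $\eta=\omega^{\delta_1}+\dots+\omega^{\delta_p}$ with $\delta_1\ge\dots\ge\delta_p$, put $\Psi_\eta=\psi_{\delta_1}\circ\dots\circ\psi_{\delta_p}$. Let $\Psi_0$ be the identity, and let $\oplus$ denote the natural sum.

**Theorem A (Sharp partition theorem for limit ordinals).** *Let $\xi$ be a countable limit ordinal and $k\ge2$. For all countable ordinals $\beta_1,\dots,\beta_k\ge0$,*
$$R_\xi(\xi+\beta_1,\dots,\xi+\beta_k)=\Psi_\xi(\beta_1\oplus\dots\oplus\beta_k).$$

**Theorem B (Sharp partition theorem for successor ordinals).** *Let $\xi=1+\eta+1$ be countable, $k\ge2$, and $\beta_i=\omega^{b_i}$ with $1\le b_i<\omega_1$. If $\eta$ is a successor, assume that the number of infinite $b_i$ is not exactly one. Then*
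$$R_\xi(\xi+\beta_1,\dots,\xi+\beta_k)=\Psi_\eta(\omega^{b_1\oplus\dots\oplus b_k}).$$

In both theorems the supremum is attained. Together they give $R_\xi(\alpha,\dots,\alpha)$ for every countable $\xi\ge2$, every $k\ge2$ and every countable $\alpha=\omega^b>\xi$. The powers $\omega^b$ are the ranks of the generalized Schreier families. For example,
$$R_3(\omega^2,\omega^2)=\omega^{\omega^3},\quad R_\omega(\omega+1,\omega+1)=\varepsilon_1,\quad R_\omega(\omega^2,\omega^2)=\varepsilon_{\omega^2\cdot2},\quad R_{\omega+1}(\omega^2,\omega^2)=\varepsilon_{\omega^4}.$$

Farmaki's theorem follows by taking $\mathcal F=[M]^{<\omega}$. This tree is ill-founded, so some $\mathcal F_i$ is ill-founded, and an infinite branch of $\mathcal F_i$ is a homogeneous set.

There is also a finite form. Write $F\to(\alpha_1,\dots,\alpha_k)^\xi$ if every $k$-colouring of $\mathcal A_\xi\cap[F]^{<\omega}$ has, for some $i$, an $i$-homogeneous subset of $F$ that belongs to $\mathcal A_{\alpha_i}$.

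**Theorem C (Finite partition theorem with its threshold).** *Let $\xi,\beta_1,\dots,\beta_k$ be as in Theorem A or B, with all $\beta_i$ infinite. Put $\alpha_i=\xi+\beta_i$ and $\theta=R_\xi(\alpha_1,\dots,\alpha_k)$. Let $M\subseteq\mathbb N$ be infinite and $\zeta<\omega_1$.*

*(i) If $\zeta>\theta$, there is an infinite $L\subseteq M$ such that every $F\in\mathcal A_\zeta\cap[L]^{<\omega}$ satisfies $F\to(\alpha_1,\dots,\alpha_k)^\xi$.*

*(ii) If $\zeta<\theta$, there is an infinite $L\subseteq M$ such that no $F\in\mathcal A_\zeta\cap[L]^{<\omega}$ does.*

Bounds of this kind go back to Ketonen and Solovay ([K-S], 1981). Pairs are well understood. Theorem B for $\xi=2$ is essentially due to Causey and Doebele ([C-D], 2018). Explicit estimates for pairs below $\omega^\omega$ were given by Kołodziejczyk and Yokoyama ([K-Y], 2018) and by Le Houérou and Patey ([LH-P], 2026).

For general $\xi$ the closest work is that of Marcone, Montalbán and Volpi ([M-M-V], 2025). They define Ramsey ordinals for barriers, compute them for $\xi=1$, and obtain bounds by compositions of Veblen functions. Their lower bound uses three auxiliary colours, and their main formula concerns the supremum over all $k$. Theorems A and B give the value for each $k$, including the two colours of [F]. Remark 4.5 compares the formulas.

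Our upper bounds use the end-homogeneous sets of Erdős and Rado [E-R]. Our lower bounds adapt the peeling of ordinals from [M-M] and [M-M-V], and the colourings by iterated power sets familiar from better-quasi-order theory and from [M-S]. The main new step, in Section 4, is to carry these out with no auxiliary colour and no loss in $\xi$ or in the ranks. Remark 4.4 states what is left undetermined.

**Notation.** We write $[M]$, $[M]^{<\omega}$ and $[M]^n$ for the infinite, finite and $n$-element subsets of $M\subseteq\mathbb N=\{1,2,\dots\}$. The relation $s<t$ means that every element of $s$ is less than every element of $t$. A family of finite sets is a *tree* if it is closed under initial segments, and *hereditary* if it is closed under subsets. Put $\mathcal F(s)=\{t:s<t,\ s\cup t\in\mathcal F\}$ and $\mathcal F(n)=\mathcal F(\{n\})$. The rank of a tree is
$$r(\mathcal F)=\sup\{r(\mathcal F(n))+1:\{n\}\in\mathcal F\},$$
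and is $\infty$ if the tree has an infinite branch. Ordinal products have their standard meaning, so $\omega\cdot2=\omega+\omega$. Cantor normal forms are written with repeated terms.

## 1. Ranks, uniform families and partitions of pairs

This section collects the facts about ranks that we need and proves the upper bound for pairs (Proposition 1.5).

The rank of a finite union of trees is the largest of their ranks. For a tree $\mathcal F$ put $\mathcal F^{(\mu)}=\{s\in\mathcal F:r(\mathcal F(s))\ge\mu\}$. If this tree is nonempty, then
$$r(\mathcal F)=\mu+r(\mathcal F^{(\mu)}).\tag{1}$$

**Lemma 1.1.** *(i) Suppose that each member of a tree $\mathcal F$ carries a nonempty finite set of ordinals $\le\mu$, its weights. Suppose that each weight of a nonempty $s$ is less than some weight of $s\setminus\{\max s\}$. Then $r(\mathcal F)\le\mu$.*

*(ii) For well-founded trees $\mathcal H_i$, the tree $\{s_1\cup\dots\cup s_k:s_i\in\mathcal H_i\}$ has rank at most $\bigoplus_i r(\mathcal H_i)$.*

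*(iii) For well-founded trees $\mathcal U,\mathcal V$, the tree $\{u\cup v:u\in\mathcal U,\ v\in\mathcal V,\ u<v\}$ has rank at most $r(\mathcal V)+r(\mathcal U)$.*

*(iv) Let $E_n\subseteq\beta$ be finite for $n\in\mathbb N$. The tree of sets $u$ that admit a strictly decreasing choice $e(n)\in E_n$ $(n\in u)$ has rank at most $\beta$.*

**Proof.** In (i), the largest weight decreases strictly along branches. The other parts follow from (i), with one weight for each representation of a set. In (ii) use $\bigoplus_i r(\mathcal H_i(s_i))$. In (iii) use $r(\mathcal V)+r(\mathcal U(u))$ if $v=\emptyset$, and $r(\mathcal V(v))$ otherwise. In (iv) use $e(\max u)$, and $\beta$ for the empty set. ∎

**Definition 1.2.** Let $I$ be a final segment of $\mathbb N$. A *gauge of order $\xi$* is an ordinal-valued function $g$ on $[I]^{<\omega}$ with $g(\emptyset)=\xi$ such that, for $s<\{n\}$:

- if $g(s)=0$, then $g(s\cup\{n\})=0$;
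- if $g(s)=\zeta+1$, then $g(s\cup\{n\})=\zeta$;
- if $g(s)$ is a limit, then $g(s\cup\{n\})<g(s)$, and $g(s\cup\{n\})\to g(s)$ as $n\to\infty$.

The sets $s$ with $g(s)=0$ whose proper initial segments all have positive gauge form a *$\xi$-uniform family* $\mathcal A$ on $I$.

This is a slight relaxation of the notion in [P-R]. A set $t$ has an initial segment in $\mathcal A$ exactly when $g(t)=0$. For finite $\xi$ we have $\mathcal A=[I]^\xi$. If $s$ is an initial segment of a member of $\mathcal A$, then $\mathcal A(s)$ is $g(s)$-uniform. By induction on $\xi$, for every $L\in[I]$ the initial segments of members of $\mathcal A\cap[L]^{<\omega}$ form a tree of rank $\xi$.

Proposition 1.7 of [F] states that, for $\xi>0$, the family $\mathcal A_\xi(n)$ consists of the members of $\mathcal A_{\xi_n}$ lying after $n$. Here $\xi_n+1=\xi$ if $\xi$ is a successor, and $\xi_n$ increases strictly to $\xi$ if $\xi$ is a limit. Since $\mathcal A_0=\{\emptyset\}$, each $\mathcal A_\xi$ is $\xi$-uniform. We use no other property of the Schreier system.

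**Definition 1.3.** Let $\mathcal A$ be uniform on $I$ and let $\mathcal H_1,\dots,\mathcal H_k$ be trees. A $k$-colouring of $\mathcal A\cap[F]^{<\omega}$ is *good* if, for each $i$, every $i$-homogeneous subset of $F$ lies in $\mathcal H_i$. The finite sets $F\subseteq I$ that have a good colouring form a hereditary family $\mathcal N(\mathcal A;\mathcal H_1,\dots,\mathcal H_k)$, abbreviated $\mathcal N$.

In the setting of the Introduction, $\mathcal F\subseteq\mathcal N(\mathcal A_\xi;\mathcal F_1,\dots,\mathcal F_k)$. So for upper bounds it suffices to bound $r(\mathcal N)$. In order $0$ we have $\mathcal N\subseteq\bigcup_i\mathcal H_i$. In order $1$, Lemma 1.1(ii) gives
$$r(\mathcal N)\le r(\mathcal H_1)\oplus\dots\oplus r(\mathcal H_k).\tag{2}$$

For pairs we use a decomposition into layers, in the spirit of [C-D] and of the groupings in [K-Y]. Write $\mathsf Q^\theta u\,P(u)$ if there is a hereditary family of rank at least $\theta$ all of whose members satisfy $P$.

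**Lemma 1.4.** *Let $\theta_1,\dots,\theta_N$ be powers of $\omega$, where $1=\omega^0$ is allowed. Let $\mathcal F$ be nonempty and hereditary with $r(\mathcal F)\ge\theta_N+\dots+\theta_1$, and let $c$ map $[\mathbb N]^{<\omega}$ to a finite set. Then there is a function $e$ on the subsets of $\{1,\dots,N\}$ such that $\mathsf Q^{\theta_1}u_1\cdots\mathsf Q^{\theta_N}u_N$ the following hold:*

- *$u_j<u_l$ for $j<l$, and $\bigcup_j u_j\in\mathcal F$;*
- *$c(\{x_j:j\in J\})=e(J)$ whenever $x_j\in u_j$ for all $j\in J$.*

**Proof.** We use induction on $N$, the case $N=0$ being trivial. Let $\rho=\theta_N+\dots+\theta_2$. By (1), $\mathcal F^{(\rho)}$ has rank at least $\theta_1$. For $u\in\mathcal F^{(\rho)}$, apply the induction hypothesis to $\mathcal F(u)$ and the map
$$s\mapsto\bigl(c(s),(c(\{x\}\cup s))_{x\in u}\bigr).$$
This gives a function $e'$ on the subsets of $\{2,\dots,N\}$. For $x\in u$, let $e_{u,x}(J)$ be the first component of $e'(J)$, and let $e_{u,x}(\{1\}\cup J)$ be its $x$-component.

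For each of the finitely many possible $e$, let $\mathcal U_e$ consist of all subsets of the sets $\{x\in u:e_{u,x}=e\}$, $u\in\mathcal F^{(\rho)}$. The ordinals below $\theta_1$ are closed under $\oplus$, so by Lemma 1.1(ii) some $\mathcal U_e$ has rank at least $\theta_1$. This family witnesses the first quantifier. (For $u_1=\emptyset$, use the witnesses of any nonempty member.) ∎

**Proposition 1.5.** *Let $r(\mathcal H_i)\le\omega^{b_i}m_i$, where $b_i\ge0$ and $1\le m_i<\omega$. Let $\sigma=\bigoplus_i b_i$, and let $N$ be the classical Ramsey number for pairs and clique sizes $m_1+1,\dots,m_k+1$. Then*
$$r\bigl(\mathcal N([I]^2;\mathcal H_1,\dots,\mathcal H_k)\bigr)\le\omega^\sigma(N-1).$$

**Proof.** We first reduce to a single colouring. Order the pairs $p=(F,c)$, with $F\neq\emptyset$ and $c$ good, by end extension. Identify them with distinct integers so that extensions receive larger integers, and let $\mathcal F$ be the family of finite chains. Colour a comparable pair $(F,c)<(F',c')$ by $c'(\{\max F,\max F'\})$, and colour other pairs arbitrarily.

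Sending a chain to its set of maxima shows that $r(\mathcal F_i)\le r(\mathcal H_i)$. Also $r(\mathcal N)\le r(\mathcal F)$, by Lemma 1.1(i) with the weights $r(\mathcal F(p))$, $p=(F,c)$, on $F$ and the weight $r(\mathcal F)$ on $\emptyset$.

It remains to prove that $r(\mathcal F)\le\omega^\sigma(N-1)$ for every hereditary $\mathcal F$ with $r(\mathcal F_i)\le\omega^{b_i}m_i$. We use induction on $\sigma$, for all $m_i$ at once.

Every hereditary $\mathcal U\subseteq\mathcal F$ of rank at least $\omega^\sigma$ satisfies $r(\mathcal U\cap\mathcal F_i)\ge\omega^{b_i}$ for each $i$. For $b_i=0$ this holds because singletons are homogeneous. For $b_i>0$, a smaller rank would be at most $\omega^{b}m$ with $b<b_i$, and the induction hypothesis would give $r(\mathcal U)<\omega^\sigma$.

Suppose that $r(\mathcal F)\ge\omega^\sigma(N-1)+1$. Apply Lemma 1.4 with $\theta_1=1$ and $\theta_j=\omega^\sigma$ for $j>1$. There are a colour $i$ and a set $J$ of size $m_i+1$ such that $e$ equals $i$ on $[J]^2$. Put $u_j=\emptyset$ for $j\notin J$, and for $j\in J$ intersect the witnessing families with $\mathcal F_i$. All the resulting unions $\bigcup_j u_j$ lie in $\mathcal F_i$. The intersected families have rank at least $1$ for $j=\min J$, and at least $\omega^{b_i}$ for the other $j\in J$. Repeated use of (1) gives $r(\mathcal F_i)\ge\omega^{b_i}m_i+1$, a contradiction. ∎

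## 2. The upper bound for every countable ordinal

In this section we lower the order of a colouring until it becomes $1$ or $2$, and compute the cost in rank. The result is Theorem 2.5.

Fix a $\xi$-uniform family $\mathcal A$ on $I$ with gauge $g$, and trees $\mathcal H_1,\dots,\mathcal H_k$. Write $\xi=\mu+\zeta$ with $\mu>0$. The *head* $s'$ of $s\in\mathcal A$ is its shortest initial segment of gauge less than $\mu$. The heads form a $(1+\zeta)$-uniform family $\mathcal A'$. Its gauge is $1+\nu$ where $g=\mu+\nu$, and $0$ where $g<\mu$.

Let $u\subseteq I$ be finite and let $d$ be a $k$-colouring of $\mathcal A'\cap[u]^{<\omega}$. Let $\mathcal G_{u,d}$ consist of the sets $v>u$ for which $u\cup v$ has a good colouring $c$ satisfying $c(s)=d(s')$ whenever $s'\subseteq u$. This family is hereditary, and $\mathcal G_{\emptyset,\emptyset}=\mathcal N$.

**Lemma 2.1.** *Let $u<\{n\}\subseteq I$, and let $h_1,\dots,h_p$ be the heads contained in $u\cup\{n\}$ that contain $n$, so that $p\le2^{|u|}$. Put*
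$$\mathcal K_0=\bigcup_{d'\supseteq d}\mathcal G_{u\cup\{n\},d'},\qquad\mathcal K_j=\mathcal N(\mathcal A(h_j);\mathcal K_{j-1},\dots,\mathcal K_{j-1}).$$
*Then $\mathcal G_{u,d}(n)\subseteq\mathcal K_p$. Each $\mathcal A(h_j)$ has order less than $\mu$.*

**Proof.** Let $c$ witness $\{n\}\cup v\in\mathcal G_{u,d}$. Colour $\mathcal A(h_j)\cap[v]^{<\omega}$ by $c_j(t)=c(h_j\cup t)$. A subset of $v$ that is $i_j$-homogeneous for each $c_j$ lies in $\mathcal G_{u\cup\{n\},d'}$, where $d'(h_j)=i_j$. By induction on $j$, every subset of $v$ that is homogeneous for $c_{j+1},\dots,c_p$ therefore lies in $\mathcal K_j$. Take $j=p$. ∎

**Proposition 2.2.** *Let $2\le\xi<\omega$ and $\mathcal N'=\mathcal N([I]^{\xi-1};\mathcal H_1,\dots,\mathcal H_k)$. If $r(\mathcal N')\le\omega\gamma$, then $r(\mathcal N)\le\omega^\gamma=2^{\omega\gamma}$.*

**Proof.** Take $\mu=2$. If $\mathcal G_{u,d}\ne\emptyset$, with witness $c$, then each subset of $u$ that is $i$-homogeneous for $d$ is $i$-homogeneous for $c$. So $d$ is good and $u\in\mathcal N'$.

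Define integers by $C(l,0)=1$ and $C(l,j+1)=k^{2^l}C(l+1,j)+1$. We show, by induction on $\omega\gamma+j$, that for $u\in\mathcal N'$,
$$r(\mathcal N'(u))\le\omega\gamma+j\quad\Longrightarrow\quad r(\mathcal G_{u,d})\le\omega^\gamma C(|u|,j).$$
Let $\{n\}\in\mathcal G_{u,d}$. Then $\mathcal K_0\neq\emptyset$, so $u\cup\{n\}\in\mathcal N'$. By Lemma 2.1 and (2), $r(\mathcal G_{u,d}(n))$ is at most the natural sum of $k^{2^{|u|}}$ copies of $r(\mathcal K_0)$. The induction hypothesis gives $r(\mathcal K_0)<\omega^\gamma$ if $j=0$, and $r(\mathcal K_0)\le\omega^\gamma C(|u|+1,j-1)$ if $j>0$. The implication follows in both cases. Now take $u=\emptyset$ and $j=0$. ∎

For infinite $\xi$ we must take account of extensions that create no new member of $\mathcal A$. The next lemma supplies them.

**Lemma 2.3.** *Let $\Sigma$ be a finite family with $g(s)>\gamma$ for all $s\in\Sigma$. Let $\mathcal G\subseteq[I]^{<\omega}$ be a nonempty hereditary family of rank at least $\omega\gamma$, whose members lie after all members of $\Sigma$. Then*
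$$\mathcal V=\{v\in\mathcal G:g(s\cup w)>0\text{ for all }s\in\Sigma,\ w\subseteq v\}$$
*is a nonempty tree of rank at least $\gamma$.*

**Proof.** Clearly $\emptyset\in\mathcal V$. We use induction on $\gamma$. Let $\gamma'<\gamma$. There are sets $w\in\mathcal G$ of arbitrarily large size with $r(\mathcal G(w))\ge\omega\gamma'$, and $\mathcal G(w)\subseteq\mathcal G(\max w)$. Hence there is $\{n\}\in\mathcal G$ with $r(\mathcal G(n))\ge\omega\gamma'$ and with $n$ so large that $g(s\cup\{n\})>\gamma'$ for all $s\in\Sigma$. Apply the induction hypothesis to $\mathcal G(n)$ and $\Sigma\cup\{s\cup\{n\}:s\in\Sigma\}$. It gives $\{n\}\in\mathcal V$ and $r(\mathcal V(n))\ge\gamma'$. ∎

**Proposition 2.4.** *(i) Let $\xi$ be infinite with leading term $\mu=\omega^\delta$, and let $\mathcal N'=\mathcal N(\mathcal A';\mathcal H_1^{(\mu)},\dots,\mathcal H_k^{(\mu)})$. If $r(\mathcal N')\le\rho<\omega_1$, then $r(\mathcal N)\le\varphi_\delta(\rho)$. If moreover $\xi=\omega$, then $r(\mathcal N)\le\psi_1(\rho)$.*

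*(ii) Let $\tau\ge1$ and $\xi<\omega^\tau$, and let $\kappa$ be a value of $\varphi_\tau$. If $r(\mathcal H_i)<\kappa$ for all $i$, then $r(\mathcal N)<\kappa$.*

**Proof.** We prove both parts by induction on $\xi$.

(i) Let $f=\psi_1$ if $\xi=\omega$, and $f=\varphi_\delta$ otherwise. We first show that
$$r(\mathcal G_{u,d})\ge f(0)\quad\Longrightarrow\quad u\in\mathcal N'.\tag{3}$$
Let $w\subseteq u$ be $i$-homogeneous for $d$. Let $\Sigma=\{s\subseteq w:g(s)\ge\mu\}$, and form $\mathcal V$ from $\Sigma$ and $\mathcal G_{u,d}$ as in Lemma 2.3.

We have $r(\mathcal V)\ge\gamma$ for every $\gamma<\mu$. If $\xi\neq\omega$, this follows from Lemma 2.3, because $\varphi_\delta(0)$ is an epsilon number $\ge\delta$ and so exceeds $\omega\gamma$. If $\xi=\omega$, then $\Sigma=\{\emptyset\}$ and $\mathcal G_{u,d}$ has members of arbitrarily large size. It therefore contains a $\gamma$-element set $v$ with $g(\{n\})\ge\gamma$ for all $n\in v$, and this $v$ lies in $\mathcal V$.

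Let $v\in\mathcal V$, and let $c$ witness $v\in\mathcal G_{u,d}$. If $s\in\mathcal A$ and $s\subseteq w\cup v$, then $s\cap w\notin\Sigma$, since $g(s)=0$. Thus $s'\subseteq w$ and $c(s)=d(s')=i$. Hence $w\cup v\in\mathcal H_i$. This shows $\mathcal V\subseteq\mathcal H_i(w)$, so $w\in\mathcal H_i^{(\mu)}$. Thus $d$ is good and (3) holds.

Next we show, by induction on $\nu=r(\mathcal N'(u))$, that $r(\mathcal G_{u,d})\le f(\nu)$ for all $u\in\mathcal N'$ and all $d$. By (3) and this induction, every $\mathcal G_{u\cup\{n\},d'}$ has rank less than $f(\nu)$. Hence so does $\mathcal K_0$. The same then holds for $\mathcal K_1,\dots,\mathcal K_p$. This follows from (ii) for orders below $\mu$ if $f(\nu)$ is a value of $\varphi_\delta$, and from the finite Ramsey theorem if $\xi=f(\nu)=\omega$. By Lemma 2.1, $r(\mathcal G_{u,d}(n))<f(\nu)$ for all $n$, as required.

Taking $u=\emptyset$ proves (i). If $\mathcal N'$ is empty, (3) gives the bound directly.

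(ii) Since $\kappa$ is an epsilon number, finite orders are covered by the remark on order $0$, by (2) and by Proposition 2.2. For infinite $\xi=\omega^\delta+\zeta$ as in (i), the family $\mathcal A'$ has order $1+\zeta<\xi$, so $r(\mathcal N')<\kappa$. As $\delta<\tau$, part (i) gives $r(\mathcal N)<\varphi_\delta(\kappa)=\kappa$. ∎

**Theorem 2.5 (Upper bounds).** *(i) If $\xi$ is a limit and $r(\mathcal H_i)\le\xi+\beta_i$, then $r(\mathcal N)\le\Psi_\xi(\bigoplus_i\beta_i)$.*

*(ii) If $\xi=1+\eta+1$ and $r(\mathcal H_i)\le\xi+\omega^{b_i}m_i$ with $b_i\ge1$, then $r(\mathcal N)\le\Psi_\eta(\omega^\sigma(N-1))$, with $\sigma$ and $N$ as in Proposition 1.5.*

**Proof.** Remove the infinite terms of $\xi$ from left to right by Proposition 2.4(i). By (1), each step removes the same term from the bounds on the ranks of the $\mathcal H_i$.

In (i) we end with order $1$ and bounds $\beta_i$, and apply (2). If the last term of $\xi$ is $\omega$, the last step uses the bound $\psi_1$.

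In (ii), let $m$ be the finite part of $\eta$. We end with order $m+2$ and bounds $\omega^{b_i}m_i$. Proposition 1.5 and $m$ applications of Proposition 2.2 bound the rank at this stage by $\psi_0^m(\omega^\sigma(N-1))$.

The formulas follow, since $\varphi_\delta$ and $\psi_\delta$ agree on infinite ordinals for $\delta\ge1$. ∎

## 3. Logarithms of descending sequences and iterated power sets

This section prepares two tools for the lower bounds. Corollary 3.6 inverts Veblen functions along descending sequences, and Proposition 3.8 deals with the finite part of $\xi$.

Let $X=\omega_1\cup\{*\}$, where $*$ is a blank symbol. On the set $X^\omega$ of sequences $x=(x_0,x_1,\dots)$, let $S$ be the shift $Sx=(x_1,x_2,\dots)$. For $a\in X$ and a function $f$ on $X^\omega$, put $f_a(x)=f(a,x_0,x_1,\dots)$.

**Definition 3.1.** We write $\|f\|\le\zeta$ if $f$ is constant, or if for every $a\in X$ there is $\zeta'<\zeta$ with $\|f_a\|\le\zeta'$. The least such $\zeta$ is the *depth* $\|f\|$.

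An *operator* is a map $\Lambda:X^\omega\to X^\omega$ that commutes with $S$ and for which $(\Lambda x)_0$ takes finitely many values when $x_0$ is fixed. Its depth $\|\Lambda\|$ is that of $x\mapsto(\Lambda x)_0$.

**Lemma 3.2.** *(i) If $f$ is determined by finitely many functions $f^j$, then $\|f\|\le\max_j\|f^j\|$.*

*(ii) $\|f\circ S\|\le\|f\|+1$.*

*(iii) For an operator $\Lambda$, $\|f\circ\Lambda\|\le\|\Lambda\|+\|f\|$.*

**Proof.** Part (i) follows by induction on the maximum. Part (ii) holds because $(f\circ S)_a=f$.

For (iii) use induction on $\|f\|$, the case $\|f\|=0$ being trivial. We have $(f\circ\Lambda)_a(x)=f_b(\Lambda x)$ with $b=(\Lambda(a,x))_0$. Thus $(f\circ\Lambda)_a$ is determined by one function of depth at most $\|\Lambda\|$ and finitely many functions $f_b\circ\Lambda$. All of these have depth less than $\|\Lambda\|+\|f\|$. ∎

Call $x$ *admissible* if $x_j>x_{j+1}$ whenever both entries are ordinals. If $x_j$ is the first ordinal entry of $x$, then $(j,x_j)$ is the *lead* of $x$, with *position* $j$ and *value* $x_j$.

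**Definition 3.3.** Let $\chi:\omega_1\to\omega_1$ be strictly increasing. A *$\chi$-logarithm* is an operator $\Lambda$ with the following properties.

- **(L1)** $\Lambda$ preserves admissibility, and $x_0=*$ implies $(\Lambda x)_0=*$.
- **(L2)** If $x_0=a$ is an ordinal, then $\Lambda x$ has a lead $(j,b)$. It lies in a finite set depending only on $a$, and $\chi(b)\le a$.
- **(L3)** If $x_0=a=\chi(a)$, then $(\Lambda x)_0=a$.

Let $\ell_\Lambda(x)$ be the lead of $\Lambda x$ if $x_0\ne*$, and $*$ otherwise. Note that $\|\Lambda\|\le\|\ell_\Lambda\|$. The identity operator is a logarithm for the identity function, with $\|\ell_{\rm id}\|=1$.

**Lemma 3.4.** *If $\Lambda$ is a $\chi$-logarithm and $\Lambda'$ is a $\chi'$-logarithm, then $\Lambda'\Lambda$ is a $(\chi\circ\chi')$-logarithm. If also $\|\ell_{\Lambda'}\|\le\omega^\delta$ with $\delta\ge1$, then $\|\ell_{\Lambda'\Lambda}\|\le\|\ell_\Lambda\|+\omega^\delta$.*

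**Proof.** If $\Lambda x$ has lead $(j,b)$ and $\Lambda'S^j\Lambda x$ has lead $(j',b')$, then $\Lambda'\Lambda x$ has lead $(j+j',b')$. This gives (L2). Property (L1) is clear, and (L3) holds because a fixed point of $\chi\circ\chi'$ is fixed by both functions.

The same formula shows that $(\ell_{\Lambda'\Lambda})_a$ is determined by $(\ell_\Lambda)_a$ and finitely many functions $(\ell_{\Lambda'})_b\circ S^j\circ\Lambda$. By Lemma 3.2 these have depth less than $\|\ell_\Lambda\|+\omega^\delta$. ∎

In particular, applying a further logarithm never decreases the position of the lead and never increases its value.

Put $\chi_\delta(0)=0$ for all $\delta$. Put $\chi_0(a)=\omega^a$ for $a>0$, and $\chi_\delta(1+a)=\varphi_\delta(a)$ for $\delta\ge1$. This normalization of the Veblen functions appears in [FD-J]. For $\delta\ge1$, the function $\chi_\delta$ enumerates the set $C_\delta$ of common fixed points of the earlier $\chi_{\delta'}$, and it agrees with $\psi_\delta$ on infinite ordinals.

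For each countable $\delta\ge1$ fix a nondecreasing sequence $(\delta_n)_{n\ge1}$ with $\sup_n(\delta_n+1)=\delta$. Choose $\delta_1\ge1$ if $\delta\ge2$.

**Proposition 3.5.** *There are $\chi_\delta$-logarithms $\Lambda_\delta$ $(\delta<\omega_1)$ with $\|\Lambda_0\|\le3$ and $\|\ell_{\Lambda_\delta}\|\le\omega^\delta$ for $\delta\ge1$.*

*Moreover, for $\delta\ge1$ the operators $\Pi_n=\Lambda_{\delta_n}\cdots\Lambda_{\delta_1}$ have depth less than $\omega^\delta$. For each ordinal $a$ there is $N$ such that, whenever $x_0=a$, the lead of $\Pi_nx$ is the same for all $n\ge N$ and has its value in $C_\delta$.*

**Proof.** We use recursion on $\delta$.

**[Case $\delta=0$]** Call $j$ a *descent* of $x$ if $x_j$ and $x_{j+1}$ are ordinals with $x_j>x_{j+1}$. At a descent, let $p_j$ be the first place at which the Cantor normal forms of $x_j$ and $x_{j+1}$ differ. At any other ordinal entry let $p_j=1$. Let $y_j$ be the $p_j$-th exponent of $x_j$, or $0$ if $x_j=0$. Put
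$$(\Lambda_0x)_j=\begin{cases}*&\text{if }x_j=*,\text{ or if }j\text{ is a descent and }y_j\le y_{j+1},\\ y_j&\text{otherwise.}\end{cases}$$
The bound on the depth and (L1) are immediate. Property (L3) is clear for $a=0$. For $a=\omega^a$ we have $y_0=a$, and $y_1\le x_1<a$ if $0$ is a descent, so (L3) holds again.

For (L2), let $x_0=a$ and suppose that the first $j$ entries of $\Lambda_0x$ are blank. Then $0,\dots,j-1$ are descents and $y_0\le\dots\le y_j$. For $q<j$, all exponents of $x_{q+1}$ from place $p_q$ on are less than $y_q$. So either $p_{q+1}<p_q$, or $x_{q+1}=0$ and $q+1=j$. Inductively, $x_{q+1}$ agrees with $a$ before place $p_q$. Hence $j$ is at most the number of terms of $a$, and $y_j$ is $0$ or an exponent of $a$. This proves (L2).

**[Case $\delta\ge1$]** Lemma 3.2(iii) gives $\|\Pi_n\|<\omega^\delta$. For $x_0=a$, let $(j_n,b_n)$ be the lead of $\Pi_nx$. Then $b_{n+1}\le\chi_{\delta_{n+1}}(b_{n+1})\le b_n$. By (L3), the lead no longer changes once $b_n\in C_\delta$.

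Consider all finite sequences $(j_1,b_1),\dots,(j_n,b_n)$ that arise from some $x$ with $x_0=a$ and have no value in $C_\delta$. By (L2) they form a finitely branching tree. Along an infinite branch, $b_n$ would eventually equal some $b$. This $b$ would be fixed by $\chi_{\delta_n}$ for all large $n$, and so would lie in $C_\delta$. Thus there is no infinite branch, and König's lemma gives $N$.

Consequently each entry of $\Pi_nx$ is eventually constant, with limit in $C_\delta\cup\{*\}$. Define $\Lambda_\delta x$ by applying $\chi_\delta^{-1}$ to the ordinal entries of the limit sequence. Properties (L1)–(L3) pass to the limit. Given $x_0=a$, the lead of $\Lambda_\delta x$ is determined by a bounded number of entries of $\Pi_Nx$. So $\|(\ell_{\Lambda_\delta})_a\|<\omega^\delta$ by Lemma 3.2. ∎

**Corollary 3.6.** *Let $\lambda$ be zero or a countable limit ordinal. There is a logarithm $\Lambda$ with $\|\ell_\Lambda\|\le1+\lambda$ such that, for every infinite $\rho$, if $x_0<\Psi_\lambda(\rho)$ then the lead of $\Lambda x$ has value less than $\rho$.*

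**Proof.** Starting from the identity, apply $\Lambda_\delta$ for each term $\omega^\delta$ of $\lambda$, from left to right, and use Lemma 3.4. ∎

We turn to finite powers. The staircase construction below is of the kind used to compute widths of products and of finitary power sets ([A], [V], [A+]).

**Definition 3.7.** Let $Q_0=Q_0(\beta_1,\dots,\beta_k)=\beta_1\times\dots\times\beta_k$, ordered coordinatewise. Let $Q_{m+1}$ consist of the nonempty finite subsets of $Q_m$, where $A\le B$ means that each member of $A$ is below some member of $B$. A map $G$ from an ordinal to $Q_m$ is *reflecting* if $a>b$ implies $G(a)\not\le G(b)$.

The *atoms* of $A\in Q_m$ are the points of $Q_0$ from which it is built. If $A\le B$, then each atom of $A$ is below an atom of $B$. When the $\beta_i$ are limits, let $A^+$ be obtained by adding $1$ to the second coordinate of every atom. This map is an order embedding. Let $\langle o\rangle\in Q_m$ be the element whose only atom is $(o,0,\dots,0)$.

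**Proposition 3.8.** *Let $k\ge2$, $\beta_i=\omega^{b_i}$ with $b_i\ge1$, and $\sigma=\bigoplus_i b_i$. If $m\ge1$, assume that the number of infinite $b_i$ is not exactly one. Then there is a reflecting map $\psi_0^m(\omega^\sigma)\to Q_m$.*

**Proof.** Let $\sigma=\omega^{c_1}+\dots+\omega^{c_p}$ be the normal form, and put $\gamma_j=\omega^{\omega^{c_j}}$. Then $\omega^\sigma=\gamma_1\cdots\gamma_p$. Assign each factor to a coordinate so that $\beta_i$ is the product, in order, of the factors assigned to $i$.

**[Case $m=0$]** Let $G:\theta\to Q_0(\alpha_1,\dots,\alpha_k)$ be reflecting. For $h<\gamma$ and $y<\theta$, send $\theta h+y$ to $G(y)$ with its $i$-th coordinate $q_i$ replaced by $\alpha_ih+q_i$. This is a reflecting map on $\theta\gamma$, with $\alpha_i$ replaced by $\alpha_i\gamma$. Start with $\theta=\alpha_1=\dots=\alpha_k=1$ and do this for $\gamma_1,\dots,\gamma_p$.

**[Case $m=1$]** Let $G:\theta\to Q_1(\alpha_1,\dots,\alpha_k)$ be reflecting, with $\theta$ infinite. Suppose that $i'\ne i$ and that $\alpha_{i'}$ is an infinite power of $\omega$. We construct a reflecting map $G'$ on $\theta^\gamma$, again with $\alpha_i$ replaced by $\alpha_i\gamma$.

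It suffices to define $G'$ on the nonzero ordinals below $\theta^\gamma$, which have the same order type. Write $a=\theta^{h_1}y_1+\dots+\theta^{h_l}y_l$ with $h_1>\dots>h_l$ and $0<y_j<\theta$. Let $B_j$ be the image of $G(y_j)$ under
$$q_i\mapsto\alpha_ih_j+q_i,\qquad q_{i'}\mapsto o_j+q_{i'},$$
where $o_j$ is the least ordinal exceeding all $i'$-coordinates in $B_1,\dots,B_{j-1}$. These coordinates stay below $\alpha_{i'}$. Put $G'(a)=\bigcup_j B_j$.

Let $a>a'$ first differ at the $j$-th term. If $a'$ has a $j$-th term $\theta^{h_j}y'$ with the same exponent, choose $q\in G(y_j)$ below no member of $G(y')$. Otherwise choose any $q\in G(y_j)$. The image of $q$ in $B_j$ is below no member of $G'(a')$. Indeed, the earlier blocks are excluded by coordinate $i'$, the blocks with smaller exponent by coordinate $i$, and a $j$-th block with equal exponent by the choice of $q$. So $G'$ is reflecting.

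We start from the evident reflecting map with $\theta=\omega$, one $\alpha_{i_0}=\omega$ and all other $\alpha_i=1$. If the first factor used is not assigned to $i_0$, a suitable $i'$ exists at every step.

- If at least two $b_i$ are infinite, choose $i_0$ with $b_{i_0}$ infinite and $\gamma_1$ not assigned to $i_0$. Use all the factors in order. Since $\omega\beta_{i_0}=\beta_{i_0}$ and $\sigma$ is infinite, we obtain a reflecting map from $\omega^{\omega^\sigma}=2^{\omega^\sigma}$ to $Q_1(\beta_1,\dots,\beta_k)$.
- If all $b_i$ are finite, all the factors equal $\omega$. Take $i_0=1$, omit one factor of $\beta_1$, and begin with a factor of $\beta_2$. We obtain a reflecting map on $\omega^{\omega^{\sigma-1}}=2^{\omega^\sigma}$.

**[From $m\ge1$ to $m+1$]** Let $G:\theta\to Q_m$ be reflecting. For $0<a<\omega^\theta$ with normal form $\omega^{h_1}+\dots+\omega^{h_l}$, put $B_j=G(h_j)^+\cup\langle o_j\rangle\in Q_m$. Here $o_j$ is the least ordinal exceeding the first coordinates of all atoms of $B_1,\dots,B_{j-1}$. Put $G'(a)=\{B_1,\dots,B_l\}$.

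Let $a>a'$ first differ at the $j$-th term. By the choice of $o_j$, the set $B_j$ is below none of $B_1,\dots,B_{j-1}$. Every other member of $G'(a')$ has the form $G(h)^+\cup\langle o\rangle$ with $h<h_j$. Some member of $G(h_j)^+$ is below no member of $G(h)^+$. Its atoms have positive second coordinate, so it is not below the member of $\langle o\rangle$ either. Thus $G'$ is reflecting, on a set of order type $\omega^\theta\ge2^\theta$. ∎

## 4. The sharp partition theorems

We now construct the extremal colourings (Proposition 4.1) and deduce Theorems A and B.

Let $\xi,\beta_1,\dots,\beta_k$ be as in Theorem A or B, and let $\theta$ be the right-hand side of that theorem. Let $g$ be the gauge of $\mathcal A_\xi$. Fix nonempty finite sets $K_1\subseteq K_2\subseteq\cdots$ with union $\theta$. Given $L=\{l_1<l_2<\cdots\}$, a *labelling* of a finite set $t\subseteq L$ is a strictly decreasing map $a:t\to\theta$ with $a(l_j)\in K_j$. Subsets inherit labellings.

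**Proposition 4.1.** *For each $M\in[\mathbb N]$ there are $L\in[M]$, a tree $\mathcal V$ of rank at most $\xi$, finite sets $E_i(a)\subseteq\beta_i$ $(a<\theta)$, and a $k$-colouring of the labelled members of $\mathcal A_\xi\cap[L]^{<\omega}$, with the following property.*

*Every labelled $i$-homogeneous set has the form $u\cup v$, where $u<v$, $v\in\mathcal V$, and $u$ admits a strictly decreasing choice $e(n)\in E_i(a(n))$.*

**Proof.** In each of the two cases below we define $c:X^\omega\to\{1,\dots,k\}$ with $\|c\|\le\xi$. Given such a $c$, choose $L\subseteq M$ so that
$$\|c_{a_1\dots a_p}\|\le g(s)$$
for every labelled $s\subseteq L$ with labels $a_1,\dots,a_p$. This can be done recursively. Each $l_j$ is subject to finitely many conditions, and by Definitions 1.2 and 3.1 each of them holds once $l_j$ is large. For $s\in\mathcal A_\xi$ the function $c_{a_1\dots a_p}$ is then constant, and we take its value as the colour of $s$.

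Let $t=\{t_0<t_1<\cdots\}$ be a finite, labelled, $i$-homogeneous set, and put $t^q=\{t_j:j\ge q\}$. Let $x$ be its sequence of labels followed by blanks. Then $x$ is admissible, and
$$j<q\ \text{ and }\ g(\{t_j\}\cup t^q)=0\quad\Longrightarrow\quad c(x_j,S^qx)=i.\tag{4}$$

**[Case 1] $\xi=1+\eta+1$.** Write $\eta=\lambda+m$, with $\lambda$ zero or a limit and $m$ finite. Put $\rho=\psi_0^m(\omega^{b_1\oplus\dots\oplus b_k})$, so that $\theta=\Psi_\lambda(\rho)$. Take $\Lambda$ from Corollary 3.6 and $G:\rho\to Q_m$ from Proposition 3.8. Let $o(b)$ be the largest first coordinate of an atom of $G(b)$.

For $z\in X^\omega$ with $z_0<\theta$, let $(j,b)$ be the lead of $\Lambda z$ and put
$$\Phi_0(z)=\begin{cases}G(b)^+&\text{if }j=0,\\ \langle o(b)+j\rangle&\text{if }j>0.\end{cases}$$
For other $z$ let $\Phi_0(z)$ be a fixed element of $Q_m$. We claim that if $z$ is admissible and $z_0,z_1<\theta$, then
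$$\Phi_0(z)\not\le\Phi_0(Sz).\tag{5}$$
If the leads of $\Lambda z$ and $\Lambda Sz$ both have position $0$, this holds because $\Lambda z$ is admissible and $G$ is reflecting. If only the first has position $0$, compare the second coordinates of the atoms. If $j>0$, then $\Lambda Sz$ has lead $(j-1,b)$, and we compare the first coordinates.

For $p<m$, choose $\Phi_{p+1}(z)\in\Phi_p(z)$ as a function of the pair $(\Phi_p(z),\Phi_p(Sz))$. Whenever possible, choose it below no member of $\Phi_p(Sz)$. Since $\Phi_{p+1}(Sz)\in\Phi_p(Sz)$, relation (5) passes from $\Phi_p$ to $\Phi_{p+1}$.

Now $\Phi_m$ takes values in $Q_0$. Let $c(z)$ be the least coordinate in which $\Phi_m(z)$ exceeds $\Phi_m(Sz)$, or $1$ if there is none. This is determined by the functions $\Phi_0\circ S^p$ with $p\le m+1$. Hence $\|c\|\le1+\lambda+m+1=\xi$.

Let $\mathcal V=\{v:g(v)>0\}$. Let $E_i(a)$ be the set of $i$-th coordinates of the points $\Phi_m(z)$ with $z_0=a$, which is finite by (L2). Take the least $p$ with $t^p\in\mathcal V$. By (4), $c(S^jx)=i$ for $j<p$. By (5) for $\Phi_m$, the $i$-th coordinates of $\Phi_m(S^jx)$, $j<p$, decrease strictly. So we may take $v=t^p$ and $u=t\setminus v$.

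**[Case 2] $\xi$ is a limit.** Write $\xi=\lambda+\omega^\delta$, where $\omega^\delta$ is the last term of $\xi$ and $\lambda$ is the sum of the other terms. Put $\sigma=\bigoplus_i\beta_i$, so that $\theta=\Psi_\lambda(\psi_\delta(\sigma))$. Take $\Lambda$ from Corollary 3.6 and the operators $\Pi_n$ from Proposition 3.5. Define logarithms $\Gamma_n$ and a well-ordered set $Z$ of type $\sigma$ as follows.

- **(a)** If $\delta\ge2$, let $\Gamma_n=\Pi_n\Lambda$ and $Z=\{\varphi_\delta(\gamma):\gamma<\sigma\}$.
- **(b)** If $\delta=1$ and $\sigma>0$, let $\Gamma_n=\Pi_n\Lambda$. Let $Z$ consist of the epsilon numbers below $\psi_1(\sigma)$, with $*$ added as least element.
- **(c)** If $\delta=1$ and $\sigma=0$, let $\Gamma_n=\Lambda$ and $Z=\emptyset$.

In all three subcases $\|\Gamma_n\|<\xi$. In (a) and (c) we also have $\|\ell_{\Gamma_n}\|<\xi$, by Lemma 3.4. By distributing the terms of $\sigma$, split $Z$ into sets $Z_i$ of order types $\beta_i$.

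For each $a<\theta$ choose $N(a)$ such that, whenever $z_0=a$, the lead of $\Gamma_nz$ is constant for $n\ge N(a)$. Call its final value $\operatorname{val}(z)$. Let $E(a)$ be the finite set of these final values, and let $J(a)$ bound the final positions. For every $n$, the lead of $\Gamma_nz$ has position at most $J(a)$ and value at least $\operatorname{val}(z)$.

In (a) and (b), the nonzero members of $E(a)$ lie in $Z$. In (c) we have $E(a)\subseteq\omega$, and we enlarge $E(a)$ to a finite initial segment of $\omega$.

Fix a linear order on the finite set $D(a)=E(a)\cup\{\infty,*,*_0,*_1\}$. Define $d_a:X^\omega\to D(a)$ as follows. If $z_0=*$, put $d_a(z)=\infty$. Otherwise let $y=\Gamma_{N(a)}z$.

- If $y_0$ is an ordinal, $d_a(z)$ is the least ordinal in $E(a)$ greater than $y_0$, or $\infty$ if there is none.
- If $y_0=*$, then in (b) put $d_a(z)=*$. In (a) and (c) put $d_a(z)=*_0$ or $*_1$, according to the parity of the position of the lead of $y$.

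In each subcase $\|d_a\|<\xi$.

**Claim 1.** *Let $z$ be admissible, with $z_0=a<\theta$ and with $z_1,z_2$ ordinals. If $d_a(Sz)=d_a(S^2z)=e$, then $e\in Z$. If moreover $e\ne*$, then $\operatorname{val}(Sz)<e\le\operatorname{val}(z)$.*

Let $y=\Gamma_{N(a)}z$. The entries $y_1,y_2$ are both blank or both ordinals. If both are blank, the leads of $Sy$ and $S^2y$ have positions of opposite parity. So we are in (b), and $e=*\in Z$.

Otherwise $y_1>y_2$, and the lead of $y$ has position $0$ or $1$. Thus $\operatorname{val}(z)\ge y_1>y_2$. As $\operatorname{val}(z)\in E(a)$, the equality $e=d_a(S^2z)$ gives $e\in E(a)$ and $e\le\operatorname{val}(z)$. The equality $e=d_a(Sz)$ gives $e>y_1\ge\operatorname{val}(Sz)$. In (a) and (b) it follows that $e\in Z$. In (c) we would have $y_1\in E(a)$ and hence $e\le y_1$, a contradiction. This proves Claim 1.

The colouring is designed to force the equality assumed in Claim 1. Let $\pi(e)=i$ for $e\in Z_i$, and $\pi(e)=1$ for $e\notin Z$. For $a<\theta$ and $(e,e',e'')=(d_a(z),d_a(Sz),d_a(S^2z))$, put
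$$c(a,z)=\begin{cases}\pi(e)&\text{if }e=e',\\ \text{the least colour other than }\pi(e')&\text{if }e\ne e'=e'',\\ 1&\text{if }e<e'\ne e'',\\ 2&\text{if }e>e'\ne e''.\end{cases}$$
The comparisons here are made in $D(a)$. For other $a\in X$ put $c(a,z)=1$. Since $\xi$ is a limit, $\|c_a\|<\xi$ for every $a$, so $\|c\|\le\xi$.

**Claim 2.** *If $c(a,S^qz)=i$ for $0\le q\le|D(a)|$, then $d_a(z)=d_a(Sz)$ and $\pi(d_a(z))=i$.*

Write $d^q=d_a(S^qz)$. Suppose that $q<|D(a)|$ and $d^q\ne d^{q+1}$. Then $d^{q+1}\ne d^{q+2}$, for otherwise the colour at $q+1$ would be $\pi(d^{q+1})$ and the colour at $q$ would not. So if $d^0\ne d^1$, one of the last two clauses applies for every $q<|D(a)|$. Then $d^0,\dots,d^{|D(a)|}$ is strictly monotone in $D(a)$, which is impossible. This proves Claim 2.

For $n=l_j$ put $B(n)=2+\max_{a\in K_j}J(a)+\max_{a\in K_j}|D(a)|$. Say that $t_j$ *has room* in a finite set $t\subseteq L$ if $t_{j+B(t_j)}$ exists and
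$$g(\{n\}\cup t^{j+q})=0\quad\text{for all }n\le t_j\text{ and }1\le q\le B(t_j).$$
This condition depends only on $t^j$. Let $\mathcal V$ consist of $\emptyset$ and the finite subsets of $L$ in which the least element has no room. It is a tree. Each $\mathcal V(l)$ is covered by finitely many trees, one for each way in which room can fail. These have rank at most $\max_{n\le l}g(\{n\})+B(l)<\xi$. Hence $r(\mathcal V)\le\xi$.

Return to the $i$-homogeneous set $t$, and take the least $p$ with $t^p\in\mathcal V$. For $j<p$ the point $t_j$ has room. By (4) and the two claims,
$$e_j:=d_{x_j}(S^{j+1}x)=d_{x_j}(S^{j+2}x)\in Z_i.$$

Suppose that $j+1<p$. Since $t_{j+1}$ also has room, (4) gives $c(x_j,S^qx)=i$ for $j+1\le q\le j+1+B(t_{j+1})$. By Claim 2,
$$d_{x_j}(S^qx)=e_j\quad\text{for }j+1\le q\le j+1+J(x_{j+1}).$$
For one of these $q$ the entry $(\Gamma_{N(x_j)}x)_q$ is an ordinal, so $e_j\ne*$. Claim 1 now gives $e_j>\operatorname{val}(S^{j+1}x)$, and also that $e_{j+1}=*$ or $e_{j+1}\le\operatorname{val}(S^{j+1}x)$. Therefore $e_0>\dots>e_{p-1}$ in $Z_i$.

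Identify $Z_i$ with $\beta_i$, and put $E_i(a)=Z_i\cap(E(a)\cup\{*\})$, $v=t^p$ and $u=t\setminus v$. ∎

**Theorem 4.2 (= Theorems A and B).** *We have $R_\xi(\xi+\beta_1,\dots,\xi+\beta_k)=\theta$, and the supremum is attained.*

**Proof.** The upper bound is Theorem 2.5. In part (ii) of that theorem we take all $m_i=1$, so that $N=2$.

For the lower bound, take $L$ from Proposition 4.1. Choose $a:L\to\theta$ with $a(l_j)\in K_j$, taking every value infinitely often. Let $\mathcal F$ consist of the finite subsets of $L$ on which $a$ decreases strictly. By induction $r(\mathcal F(n))=a(n)$ for $n\in L$, so $r(\mathcal F)=\theta$.

Colour the members of $\mathcal A_\xi\cap\mathcal F$ as in Proposition 4.1, and the other members of $\mathcal A_\xi$ arbitrarily. Parts (iii) and (iv) of Lemma 1.1 give $r(\mathcal F_i)\le\xi+\beta_i$. ∎

For successor $\xi$, ranks that are not powers of $\omega$ bring in the classical Ramsey numbers.

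**Corollary 4.3.** *For $k\geq 2$ and $b_i\ge1$, with $\sigma$ and $N$ as in Proposition 1.5,*
$$R_2(\omega^{b_1}m_1,\dots,\omega^{b_k}m_k)=\omega^\sigma(N-1).$$

**Proof.** Only the lower bound remains. Take a reflecting map $G:\omega^\sigma\to Q_0$. Take also a colouring $e$ of the pairs from $\{0,\dots,N-2\}$ that has, for each $i$, no $i$-homogeneous set of size $m_i+1$. Form $\mathcal F$ as above, with labels below $\omega^\sigma(N-1)$.

Consider a pair with labels $\omega^\sigma j+y>\omega^\sigma j'+y'$, where $y,y'<\omega^\sigma$. If $j\ne j'$, give it the colour $e(\{j,j'\})$. Otherwise colour it by a coordinate in which $G(y)$ exceeds $G(y')$. A member of $\mathcal F_i$ then consists of at most $m_i$ successive blocks, on each of which the $i$-th coordinate of $G$ decreases strictly. Apply Lemma 1.1(iii) and (iv). ∎

**Remark 4.4.** For successor $\xi\ge3$ we do not determine $R_\xi$ for arbitrary ranks. If the $b_i$ are as in Theorem B and $\omega^{b_i}\le\beta_i\le\omega^{b_i}m_i$, our results give
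$$\Psi_\eta(\omega^\sigma)\le R_\xi(\xi+\beta_1,\dots,\xi+\beta_k)\le\Psi_\eta(\omega^\sigma(N-1)).$$
In the off-diagonal case excluded from Theorem B, we have proved only the upper bound.

**Remark 4.5.** For barriers of height $\xi=1+\gamma$ and infinite $\alpha>\gamma$, the supremum over $k$ of the Ramsey ordinals is stated in [M-M-V] to be $\varphi_{\log\gamma}(\alpha\cdot\omega)$. Here $\varphi_{\log\gamma}$ is formed like $\Psi_\gamma$ from the functions $\varphi_\delta$. Letting $k\to\infty$ in Theorem A gives the same value when $\xi$ is a limit and $\alpha\ge\xi\cdot2$.

For successor $\xi$, and for $\alpha$ close to $\xi$, the value for the Schreier system can be smaller. For $\xi=2$ and $\alpha=\omega$ we obtain $\omega^\omega$, in agreement with [K-S] and [LH-P], whereas that formula reads $\omega^{\omega^2}$. For $\xi=\omega$ and $\alpha=\omega+1$ we obtain $\varepsilon_\omega$, whereas it reads $\varepsilon_{\omega^2}$. Our proofs use no result of [M-M-V].

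## 5. The derivation of the finite partition theorem

We conclude by passing from ranks to the families $\mathcal A_{\alpha_i}$ themselves.

**Theorem 5.1 (= Theorem C).** *Let $\xi,\beta_i,\theta$ be as in Section 4, with all $\beta_i$ infinite, and put $\alpha_i=\xi+\beta_i$. Let $M\in[\mathbb N]$ and let $\zeta\ne\theta$ be countable. There is an infinite subset of $M$ in which all members of $\mathcal A_\zeta$ satisfy $F\to(\alpha_1,\dots,\alpha_k)^\xi$ if $\zeta>\theta$, and none does if $\zeta<\theta$.*

**Proof.** Let $g_i$ be the gauge of $\mathcal A_{\alpha_i}$, and let $\mathcal H_i=\{t:g_i(t)>0\}$. The sets that fail the arrow relation are exactly the members of $\mathcal N=\mathcal N(\mathcal A_\xi;\mathcal H_1,\dots,\mathcal H_k)$. Since $r(\mathcal H_i)\le\alpha_i$, Theorem 2.5 gives $r(\mathcal N)\le\theta$.

**[Case $\zeta>\theta$]** By Farmaki's theorem there is $L\in[M]$ such that $\mathcal A_\zeta\cap[L]^{<\omega}$ is contained in $\mathcal N$ or disjoint from it. Containment would give $r(\mathcal N)\ge\zeta$, so it is disjoint.

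**[Case $\zeta<\theta$]** Take $L$, $\mathcal V$ and the sets $E_i(a)$ from Proposition 4.1, and let $h$ be the gauge of $\mathcal A_\zeta$. For $F\in\mathcal A_\zeta$ and $n\in F$ put $a(n)=h(F\cap[1,n))$. This map is strictly decreasing on $F$, with values below $\theta$.

We choose $L'=\{n_1<n_2<\cdots\}\subseteq L$ recursively. The possible labels of $n_j$ are the ordinals $h(s)$ with $s\subseteq\{n_1,\dots,n_{j-1}\}$, and they are known before $n_j$ is chosen. So we may take $n_j$ large enough that $a$ is a labelling, in the sense of Section 4, of every $F\in\mathcal A_\zeta\cap[L']^{<\omega}$. Let $E_{i,j}$ be the union of the sets $E_i(a)$ over the possible labels $a$ of $n_j$.

Consider a representation $t=u\cup v\subseteq L'$, where $u<v$, $v\in\mathcal V$, and $e(n_j)\in E_{i,j}$ is a strictly decreasing choice on $u$. Give it the weight
$$w=\begin{cases}\alpha_i&\text{if }t=\emptyset,\\ \xi+2+e(\max u)&\text{if }v=\emptyset\ne u,\\ 1+r\bigl(\mathcal V(v\setminus\{\max v\})\bigr)&\text{if }v\ne\emptyset.\end{cases}$$
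All weights are positive. Since $\beta_i$ is infinite, deleting the last point of $t$ strictly increases the weight.

The weights possible for sets with maximum $n_j$ form a finite set that is known before $n_j$ is chosen. By Definition 1.2 we may therefore also take $n_j$ so large that $g_i(t)\ge w$ for all such representations and all $i$.

Colour each $F\in\mathcal A_\zeta\cap[L']^{<\omega}$ according to its labelling. By Proposition 4.1, every $i$-homogeneous $t\subseteq F$ has a representation as above. Hence $g_i(t)>0$, and $t\notin\mathcal A_{\alpha_i}$. ∎
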